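\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\DeclareMathOperator{\corr}{corr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tube}{Tube}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Thresholds of partial correlation hypersurfaces]{Real log canonical thresholds\\ of partial correlation hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the real log canonical threshold of every partial correlation hypersurface in every directed Gaussian graphical model. It is the value of a maximum flow problem, and the values that occur are exactly $1/2,2/3,3/4,\ldots$ and $1$. We deduce that the distributions violating $\lambda$-strong faithfulness have volume of order either $\lambda$ or $\sqrt\lambda$, up to logarithmic factors, and we give a graphical criterion that decides which. This settles, for all DAGs, the leading exponent in the asymptotics of Lin--Uhler--Sturmfels--B\"uhlmann.
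\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Gaussian models on DAGs}
Throughout, $G$ is a directed acyclic graph on $V=\{1,\ldots,n\}$ with arrow set $D\neq\emptyset$, numbered so that $u\to v$ implies $u<v$. Paths are directed unless stated otherwise, and may have length $0$. A vertex is \emph{below} $u$ if it is the end of a path of positive length from $u$.

Give each vertex a random variable that equals a linear combination of those of its parents, with coefficients $a\in\RR^D$, plus independent standard Gaussian noise. With $A=(a_{uv})$, the covariance matrix is
\[ \Sigma=P^TP,\qquad P:=(I-A)^{-1}. \]
The entry $P_{uv}$ is the sum of the weights of all paths from $u$ to $v$.

\subsection*{Tubes and thresholds}
Take distinct $i,j\in V$ and $S\subseteq V\setminus\{i,j\}$, and abbreviate $S\cup\{i\}$ to $S+i$. The partial correlation $\corr(i,j|S)$ is a nowhere vanishing analytic function times
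\[ f:=\det\Sigma[S+i,S+j]. \]
We only consider triples with $f\not\equiv0$, that is, those for which $i$ and $j$ are d-connected given $S$ \cite{SGS}.

Let $\Omega\subseteq\RR^D$ be a compact semianalytic neighbourhood of $0$, such as a cube or a ball, and let $\Vol$ be a probability measure on $\Omega$ with a positive analytic density. The \emph{real log canonical threshold} of the triple is
\[ \ell=\ell(i,j|S):=\sup\Big\{t>0:\int_\Omega|f|^{-t}\,da<\infty\Big\}. \]
It governs the size of $\Tube(\lambda):=\{a\in\Omega:|\corr(i,j|S)|\le\lambda\}$: by \cite[Section 3]{LUSB} there is an integer $m\geq 1$ such that
\[ \Vol(\Tube(\lambda))\asymp\lambda^{\ell}\,(\log 1/\lambda)^{m-1}\qquad(\lambda\to0). \]
The union of the tubes of all triples consists of the parameters that are not \emph{$\lambda$-strongly faithful} to $G$. Its volume $V_G(\lambda)$ has asymptotics of the same form, with exponent $\ell(G):=\min\ell(i,j|S)$. Computing these exponents is the problem taken up in \cite{LUSB}.

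\subsection*{Trek flows}
Let $G_S$ be $G$ with the arrows out of $S$ deleted. A \emph{flow} arises from a nonnegative combination of paths in $G_S$ by recording only the total weight on each arrow and the total weights that start and end at each vertex. Any combination giving rise to the flow is a \emph{decomposition} of it.

\begin{de}
A \emph{trek flow} of \emph{value} $t\geq0$ is a pair $(x,y)$ of flows such that
\begin{itemize}
\item at each $v\in V$ the same weight $b_v$ starts in $x$ and in $y$;
\item at each $s\in S$ the same weight $\delta_s$ ends in $x$ and in $y$;
\item apart from this, $x$ ends only at $j$ and $y$ only at $i$, each with weight $t$.
\end{itemize}
It is \emph{admissible} if for any two distinct vertices $u,v$ there is a decomposition of $x+y$ in which the paths containing both $u$ and $v$ have total weight at most $1$.
\end{de}

The admissible trek flows form a convex set.

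\subsection*{Main results}

\begin{thm}\label{thm:flow}
The threshold $\ell(i,j|S)$ is the minimum of $1$ and the largest value of an admissible trek flow. It can be computed in polynomial time.
\end{thm}

\begin{thm}\label{thm:values}
The numbers that occur as $\ell(i,j|S)$ are precisely $1$ and the numbers $1-1/N$ for integers $N\geq2$.
\end{thm}

For the whole graph only the two extreme values remain. Given nonadjacent vertices $i,j$, let $C(i,j)$ consist of their common children and all vertices below these. A \emph{bottleneck} consists of such $i,j$ and distinct $u,s\in C(i,j)$ with the following property: every path from $i$ or $j$ to $s$ whose other vertices lie in $C(i,j)$ contains $u$. The smallest example is $i\to u\leftarrow j$, $u\to s$. Bottlenecks can clearly be detected in polynomial time.

\begin{thm}\label{thm:graph}
If $G$ has a bottleneck, then $\ell(G)=1/2$. Otherwise $\ell(G)=1$.
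\end{thm}

Uhler, Raskutti, B\"uhlmann and Yu bounded $V_G(\lambda)$ for general $G$ by a power of $\lambda$ with an unspecified \L ojasiewicz exponent \cite[Theorem 5.1]{URBY}. Thresholds were brought into the subject in \cite{LUSB} and computed there for trees without colliders, for complete DAGs on at most six vertices, and for certain tripartite graphs and bow-ties. Draisma \cite{Dra} proved that $\{f=0\}$ is nonsingular, so that $\ell=m=1$, when $i\to j$ and $i\to s$ for all $s\in S$ below $j$. This covers all complete DAGs. Our theorems need no hypothesis on the graph or the triple. They do not determine $m$, which can depend on $\Omega$ (Example~\ref{ex:m}).

Thresholds of monomial ideals are given by a linear program on the Newton polyhedron \cite{How}, but for $f$ that program can give the wrong answer (Example~\ref{ex:newton}). Such degeneracy is familiar from the path polynomials of complete layered graphs, treated in \cite{Aoy,PR}. Our approach is to attach a random vector in the plane to each vertex and to record the orders of magnitude of all $2\times2$ determinants of these vectors. Computing a threshold by counting orders of vanishing is in the spirit of \cite{Mus}, and the use of flows to study minors of $\Sigma$ comes from \cite{STD}.

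\subsection*{Organisation}
Section~\ref{sec:back} contains preliminary estimates. Section~\ref{sec:lp} expresses $\ell$ by a linear program. In Section~\ref{sec:proof} we analyse its optimal solutions and prove the theorems. Section~\ref{sec:pc} gives a statistical consequence and examples.

\section{Background}\label{sec:back}

The polynomial $f$ does not involve the arrows out of $S$ \cite[Section 3]{Dra}, so from now on $P$ and $\Sigma$ are computed in $G_S$. Put $T:=S+i+j$. Parameters range over a cube $[-R,R]^D$. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $G$, $R$ and an exponent $t$, but not on $a$ or $\lambda$. A statement in square brackets stands for $1$ if it is true and for $0$ otherwise.

\subsection*{Error variances}
Let $f_\omega$ be the analogue of $f$ for the matrix $\Sigma_\omega=(\sigma_{uv}):=P^T\diag(\omega)P$. By Cauchy--Binet,
\[ f_\omega=\sum_{|M|=|S|+1}\det P[M,S+i]\,\det P[M,S+j]\prod_{v\in M}\omega_v. \]
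For a polynomial in $\omega$ let $\|\cdot\|$ be the largest absolute value of a coefficient. Thus $\|f_\omega\|$ is a function of $a$, and $|f|\lesssim\|f_\omega\|$.

\begin{lm}\label{lm:omega}
We have $0<\ell\le1$. For $0<t<1$,
\[ \int_{[-R,R]^D}|f|^{-t}\,da\lesssim\int_{[-2R,2R]^D}\|f_\omega\|^{-t}\,da. \]
\end{lm}

\begin{proof}
Every nonzero polynomial has a positive threshold. Negating the parameters of all arrows at $i$ negates $f$, so $f$ takes both signs in each ball around $0$. Hence $f$ has a zero on each segment in an open family of parallel segments, and $\int|f|^{-1}=\infty$.

As in \cite[Section 2]{Dra}, we have $|f_\omega(a)|\asymp|f(a')|$ for $\omega\in[1,2]^V$, where $a'_{uv}=a_{uv}\sqrt{\omega_u/\omega_v}$. So the left-hand side is $\lesssim\int_{[-2R,2R]^D}\int_{[1,2]^V}|f_\omega|^{-t}\,d\omega\,da$. Now integrate out the $\omega_v$ one at a time, using $\int_1^2|\alpha\omega+\beta|^{-t}d\omega\lesssim\max(|\alpha|,|\beta|)^{-t}$.
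\end{proof}

The last step is a real version of the log canonicity of square-free polynomials; compare \cite{BMW}.

\begin{lm}\label{lm:potential}
If $\|f_\omega\|\le\lambda<1$ at $a$, then there is $h:V\to[0,1]$ with $h_i=0$, $h_j=1$ and
\[ |P_{vs}|\lesssim\lambda^{|h_v-h_s|}\quad\text{for all }v\in V,\ s\in T. \]
\end{lm}

\begin{proof}
For $S'\subseteq S$ and distinct $r,r'\in T\setminus S'$ put $f_{rr'|S'}:=\det\Sigma_\omega[S'+r,S'+r']$. For $s\in S'$ the variable $\omega_s$ occurs only in the entry $\sigma_{ss}$, so its coefficient in $f_{rr'|S'}$ is $\pm f_{rr'|S'-s}$. Hence $\|f_{rr'|S'}\|$ is monotone in $S'$. Sylvester's identity gives
\[ f_{rs|S'-s}\,f_{sr'|S'-s}=\pm f_{rr'|S'-s}\det\Sigma_\omega[S',S']\pm f_{rr'|S'}\det\Sigma_\omega[S'-s,S'-s]. \]
In bounded degree $\|\cdot\|$ is multiplicative up to constants, so $\|\sigma_{rs}\|\,\|f_{sr'|S'-s}\|\lesssim\|f_{rr'|S'}\|$. By induction, $\prod_l\|\sigma_{s_{l-1}s_l}\|\lesssim\|f_\omega\|$ for every sequence $i=s_0,s_1,\ldots,s_k=j$ of distinct elements of $T$. Here $\|\sigma_{ss'}\|=\max_v|P_{vs}P_{vs'}|$.

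Form an undirected graph on $V$ with an edge $vs$ of weight $|P_{vs}|/K$ whenever $s\in T$, $v\neq s$ and $P_{vs}\ne0$. Consecutive elements of $T$ on a simple path are one or two steps apart, and $P_{ss}=1$. So for a large constant $K$ all weights are at most $1$, and their product along any simple path from $i$ to $j$ is at most $\lambda$. Use the logarithms to base $\lambda$ of the weights as lengths, and let $h_v$ be the minimum of $1$ and the distance from $i$ to $v$.
\end{proof}

\subsection*{Intersections of slabs}

\begin{lm}\label{lm:slab}
Let $\Phi$ be a real matrix of bounded size, and let $\mu$ be the largest absolute value of a minor of $\Phi$, the empty minor $1$ included. If $\xi$ has independent entries uniform in $[-R,R]$, then $\|\Phi\xi\|_\infty\le1$ with probability $\asymp1/\mu$.
\end{lm}

\begin{proof}
Stack $\Phi$ on an identity matrix and select rows forming a square matrix $\Psi$ with $|\det\Psi|$ maximal. Then $|\det\Psi|=\mu$. By Cramer's rule every row is a combination of the selected rows with coefficients in $[-1,1]$. So the event lies between two constant multiples of $\{\xi:\|\Psi\xi\|_\infty\le1\}$.
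\end{proof}

\section{A linear program for the threshold}\label{sec:lp}

\subsection*{Solutions and schedules}
Let $G^+$ be $G_S$ with two new vertices $\sx,\sy$, placed before $V$ in the order, and arrows from both to every $v\in V$. A \emph{pair} is an ordered pair $(p,q)$ with $p\in V+\sx$, $q\in V+\sy$ and $p\neq q$.

A \emph{solution} consists of real numbers $d(p,q)$ for the pairs, $c_e$ for the arrows of $G^+$, and $\pi_v\geq0$ for $v\in V$, such that $d(\sx,\sy)=0$ and
\begin{align}
d(v,q)&\le d(u,q)+c_{uv}+\pi_v,\label{A}\\
d(p,v)&\le d(p,u')+c_{u'v}+\pi_v,\label{B}\\
d(v,q)+d(p,v)&\le d(p,q)+d(u,u')+c_{uv}+c_{u'v}+\pi_v.\label{C}
\end{align}
These \emph{inequalities at $v$} are imposed for all $v\in V$, all $p,q<v$ and all parents $u,u'$ of $v$ in $G^+$ for which the arguments of $d$ are pairs. Write
\[ X_v:=d(v,\sy),\qquad Y_v:=d(\sx,v). \]
An \emph{$\epsilon$-solution} is a solution with $c_e=0$ on the arrows of $G_S$, with $c_{\sx v}+c_{\sy v}=\epsilon$ for all $v\in V$, and with $X_s+Y_s\geq0$ for all $s\in S$. Our linear program is
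\[ L:=\min\Big\{\sum_v\pi_v:\ (d,c,\pi)\text{ a $0$-solution with }X_j+Y_i\geq1\Big\}. \]

To describe its dual, give the inequalities \eqref{A}--\eqref{C} nonnegative multipliers whose sum $\mu_v$ at each $v$ is at most $1$. Let $x_e$ be the total multiplier of the inequalities in which $e$ plays the role of $u\to v$, and $y_e$ the same for $u'\to v$. The multipliers form a \emph{schedule} of \emph{value} $t\geq0$ if $x_{\sx v}=y_{\sy v}=:b_v$ for all $v$ and if, after cancellation, the weighted sum of the inequalities reads
\begin{equation}\label{sum}
t(X_j+Y_i)+\sum_{s\in S}\delta_s(X_s+Y_s)\le\sum_e(x_e+y_e)c_e+\sum_v\mu_v\pi_v
\end{equation}
with all $\delta_s\geq0$. The schedules form a polytope, and by linear programming duality their largest value is $L$. We put $b:=\sum_vb_v$.

We regard a trek flow as living on $G^+$, with the paths of $x$ starting at $\sx$ and those of $y$ at $\sy$.

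\begin{lm}\label{lm:adm}
For a schedule of value $t$, the pair $(x,y)$ is an admissible trek flow of value $t$.
\end{lm}

\begin{proof}
Evaluate the $d$-terms of the weighted sum at $d(p,q)=[p=v]$. This shows that the $x$-weight entering $v$ exceeds the $x$-weight leaving $v$ by $t$ if $v=j$, by $\delta_v$ if $v\in S$, and by $0$ otherwise. The same argument applies to $y$, so $(x,y)$ is a trek flow.

Fix $u<v$ in $V$ and put $\phi:=x+y$. Let $\phi(v)$ be the weight entering $v$. For $v\in W\subseteq V-u$ let $\phi^u(W)$ be the weight on the arrows that enter $W$ and do not start at $u$. We claim that $\phi^u(W)\geq\phi(v)-1$.

Deleting from $W$ the vertices after $v$ does not increase $\phi^u(W)$. Nor does deleting those before $u$, since no more weight leaves that subset than enters it. So assume that $u<w\le v$ for all $w\in W$. Put $W':=W-v+u$ and
\begin{gather*}
d(p,q):=[p,q\in W'],\qquad \pi_w:=[w=v],\\
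c_e:=[e\text{ enters $W$, not from }u]-[e\text{ ends at }v].
\end{gather*}
This is a solution. At $v$ and at vertices outside $W$, the left-hand sides vanish and the right-hand sides are nonnegative. At $w\in W-v$ we have $c_{rw}=[r\notin W']$ for each parent $r$. This gives \eqref{A} and \eqref{B}, and in \eqref{C} the left-hand side is at most $d(p,q)+1$ while the right-hand side is at least that. Now \eqref{sum} gives $0\le\phi^u(W)-\phi(v)+1$, as claimed.

By the max-flow min-cut theorem, $\phi$ contains paths from $\{\sx,\sy\}$ to $v$ that avoid $u$ and have total weight at least $\phi(v)-1$. Continue them beyond $v$ along $\phi$ and decompose the remainder. The remaining paths through $v$ have total weight at most $1$.
\end{proof}

\subsection*{Vectors in the plane}
Any solution can be made symmetric without changing $X,Y,c,\pi$: give each two-element set $\{p,q\}$ the least value of $d$ on those of its orderings that are pairs. To check the inequalities, choose on the right-hand side the orderings attaining the minima. For symmetric $d$, the conditions at $v$ say exactly that $\pi_v\geq\pi_v(d,c)$, where $\pi_v(d,c)$ is the maximum of $0$ and all the numbers
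\[ d(v,w)-d(u,w)-c_{uv},\qquad d(v,w)+d(v,w')-d(w,w')-d(u,u')-c_{uv}-c_{u'v}. \]
Here $w,w'<v$, the vertices $u,u'$ are parents of $v$, and each $d$ has distinct arguments.

To see where these numbers come from, give all arrows of $G^+$ a parameter and set
\begin{equation}\label{z}
z_\sx:=(1,0),\qquad z_\sy:=(0,1),\qquad z_v:=\sum_{u\to v}a_{uv}\lambda^{c_{uv}}z_u .
\end{equation}
Write $z\wedge z'$ for the determinant of two vectors. Given the earlier vectors, the quantities $\lambda^{-d(v,w)}z_v\wedge z_w$ for $w<v$ are linear in $(a_{uv})_u$, with matrix
\[ \Phi_v=\big(\lambda^{c_{uv}-d(v,w)}\,z_u\wedge z_w\big)_{w,u}. \]
This matrix has rank at most $2$, and its $2\times2$ minors are
\[ \pm\lambda^{c_{uv}+c_{u'v}-d(v,w)-d(v,w')}(z_u\wedge z_{u'})(z_w\wedge z_{w'}). \]
Let the parameters be independent and uniform in $[-R,R]$, and let $\mathcal E_v$ be the event that $|z_v\wedge z_w|\le\lambda^{d(v,w)}$ for all $w<v$. By Lemma~\ref{lm:slab}, the conditional probability of $\mathcal E_v$ given the earlier vectors is
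\begin{itemize}
\item $\gtrsim\lambda^{\pi_v(d,c)}$ if $|z_p\wedge z_q|\le\lambda^{d(p,q)}$ for all distinct $p,q<v$;
\item $\lesssim\lambda^{\pi_v(d,c)}$ if $|z_p\wedge z_q|\geq\frac12\lambda^{d(p,q)}$ for all distinct $p,q<v$.
\end{itemize}
Moreover, if $c$ vanishes on $G_S$, then
\begin{equation}\label{zP}
z_s=\sum_{v\in V}P_{vs}\big(a_{\sx v}\lambda^{c_{\sx v}},\,a_{\sy v}\lambda^{c_{\sy v}}\big)\qquad(s\in V).
\end{equation}

\begin{prop}\label{prop:lp}
We have $\ell=\min(1,L)$.
\end{prop}

\begin{proof}
Take an optimal symmetric $0$-solution and a cube contained in $\Omega$. The event $\mathcal E:=\bigcap_v\mathcal E_v$ has probability $\gtrsim\lambda^L$. Now condition on the parameters of $G_S$, and choose $M$ attaining $\|f_\omega\|$. By \eqref{zP} and Lemma~\ref{lm:slab}, the first coordinates of the $z_s$ with $s\in S+j$ are bounded by $\lambda^{X_s}$ with probability
\[ \lesssim\lambda^{\sum_{s\in S+j}X_s-\sum_{v\in M}c_{\sx v}}\big/|\det P[M,S+j]|. \]
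The second coordinates are independent of the first, and satisfy the analogous bound for $S+i$. Multiplying, we find that $\mathcal E$ has conditional probability $\lesssim\min(1,\lambda/\|f_\omega\|)$. For $0<t\le1$ this is $\lesssim\lambda^t|f|^{-t}$. So if $|f|^{-t}$ is integrable, then $t\le L$. With Lemma~\ref{lm:omega} this gives $\ell\le\min(1,L)$.

For the converse take any $R$, and $\lambda=2^{-k}$. Round the function $h$ of Lemma~\ref{lm:potential} to multiples of $1/k$, which leaves $k^{O(1)}$ possibilities. Fix one, and put $c_{\sx v}=h_v$, $c_{\sy v}=-h_v$ and $c=0$ on $G_S$. Define $d(p,q)\in\frac1k\mathbb Z$ by
\[ \tfrac12\lambda^{d(p,q)}<|z_p\wedge z_q|\le\lambda^{d(p,q)}. \]
All these determinants are $O(1/\lambda)$. They are also all at least $\lambda^3$ in absolute value, except with probability $O(\lambda)$. Indeed, varying $a_{\sy w}$ shows that $|z_\sx\wedge z_w|\geq\lambda$ outside such an event, and varying $a_{\sx v}$ then gives $|z_v\wedge z_w|\geq\lambda^3$ for $\sx\neq w<v$. So only $k^{O(1)}$ functions $d$ need to be considered. Each occurs with probability $\lesssim\lambda^{\sum_v\pi_v(d,c)}$.

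If $a$ satisfies the conclusion of Lemma~\ref{lm:potential} for $h$, then \eqref{zP} gives $X_s\geq h_s-O(1/k)$ and $Y_s\geq-h_s-O(1/k)$ for $s\in T$. By \eqref{sum} for an optimal schedule, $\sum_v\pi_v(d,c)\geq L-O(1/k)$. Hence $\|f_\omega\|\le\lambda$ has probability $\lesssim k^{O(1)}(\lambda^L+\lambda)$. So $\|f_\omega\|^{-t}$ is integrable on every cube for $t<\min(1,L)$, and Lemma~\ref{lm:omega} finishes the proof.
\end{proof}

\subsection*{Normal solutions}
Set $X_\sx=Y_\sy=0$ and $X_\sy=Y_\sx=\infty$, and put $\kappa_v:=X_v-Y_v$. A solution is \emph{normal} if $X_v\geq\min_{u\to v}(X_u+c_{uv})$ and $Y_v\geq\min_{u\to v}(Y_u+c_{uv})$ for all $v\in V$, and
\[ d(p,q)=X_p+Y_q+\theta(p,q), \]
where $\theta$ is symmetric and nonnegative, vanishes unless $\kappa_p=\kappa_q$, and satisfies $\theta(p,q)\geq\min(\theta(p,v),\theta(v,q))$ for distinct $p,q,v$.

\begin{lm}\label{lm:normal}
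Every rational solution can be replaced by a rational normal solution with the same $c$ and $\pi$, without decreasing any $X_v$ or $Y_v$.
\end{lm}

\begin{proof}
After scaling we may assume that the solution is integral, and also symmetric. Treat $\lambda$ as an indeterminate. We choose the $a_{uv}$ in \eqref{z} from $\RR[[\lambda]]$, one vertex $v$ at a time, so that $d'(p,q):=\ord(z_p\wedge z_q)$ is finite and at least $d(p,q)$.

The vectors $\xi=(a_{uv})_u$ for which $\Phi_v\xi$ has entries in $\RR[[\lambda]]$ form a submodule $\Lambda$. By the Smith normal form, its colength is the largest value of $-\ord$ on a minor of $\Phi_v$, the empty minor included. This is at most $\pi_v$. Choose $\xi\in\Lambda$ at which each of the nonzero linear forms $z_v\wedge z_w$ has its least order on $\Lambda$. This is possible since $\Lambda/\lambda\Lambda$ is not a finite union of proper subspaces. Replacing $d(v,w)$ by $d'(v,w)$ in $\Phi_v$ does not change $\Lambda$, so the colength equals $\pi_v(d',c)$. Thus $(d',c,\pi)$ is a solution.

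Let $X_v,Y_v$ now be the orders of the two coordinates of $z_v$. They satisfy the required lower bounds. Let $r_v$ be the ratio of the coordinates. Put $\theta(p,q):=\max(0,\ord(1-r_p/r_q))$ for $p,q\in V$, and $\theta:=0$ otherwise. This function has the required properties. Also, $d''(p,q):=X_p+Y_q+\theta(p,q)$ is at least $d'(p,q)$, with equality if $\theta(p,q)>0$ or $p=\sx$ or $q=\sy$.

It remains to check \eqref{A}--\eqref{C} for $d''$. The terms $X_p$ and $Y_q$ cancel. So if $\theta(v,q)=0$, the inequality follows from the one with $q$ replaced by $\sy$, and likewise for $p$ and $\sx$. After these replacements the left-hand side is the same as for $d'$, and the right-hand side is no smaller.
\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

We will split $V$ into classes and view the flow through a class as moving along a time axis. If $L<1$, then for a suitable optimal schedule less than $2$ units of flow take part in this movement. This will force the net flow past each moment to be $0$ or $1$, and Theorems~\ref{thm:flow} and~\ref{thm:values} will follow. All arguments have a mirror image, in which $\sx,x,X,j$ are exchanged with $\sy,y,Y,i$.

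\subsection*{Classes and times}
Fix a normal $\epsilon$-solution. The level sets of $\kappa$ in $V$ are the \emph{classes}. The \emph{position} of $v$ is $\rho_v:=(X_v+Y_v)/2$. For an arrow $e=(u\to v)$ of $G^+$ put
\[ \tau^x_e:=X_u+c_e-\kappa_v/2,\qquad\tau^y_e:=Y_u+c_e+\kappa_v/2, \]
and call $\tau_e:=\min(\tau^x_e,\tau^y_e)$ its \emph{time}. There are three \emph{kinds} of arrows:
\begin{itemize}
\item \emph{left inputs}, with $\kappa_u<\kappa_v$ and hence $\tau^x_e<\tau^y_e$;
\item \emph{internal} arrows, with $\kappa_u=\kappa_v$ and hence $\tau^x_e=\tau^y_e=\rho_u$;
\item \emph{right inputs}, with $\kappa_u>\kappa_v$ and hence $\tau^x_e>\tau^y_e$.
\end{itemize}
Let $\theta_v:=\max_{w<v}\theta(v,w)$. Apply \eqref{A}--\eqref{C} with $p,q$ chosen among $\sx$, $\sy$ and a vertex attaining $\theta_v$. For arrows $e,e'$ into $v$ we obtain
\begin{align}
\rho_v&\le\tau_e+\pi_v,\label{one}\\
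\rho_v+\theta_v&\le\tau_e+\pi_v&&\text{if $e$ is an input},\label{input}\\
2\rho_v+\theta_v&\le\tau_e+\tau_{e'}+\pi_v&&\text{if $e,e'$ are of different kinds}.\label{two}
\end{align}

Fix a class $\Delta$. A \emph{run} is an input followed by a path in $\Delta$. Its vertices are those of the path, and it goes \emph{from} the time of its input \emph{to} the position of its last vertex.

For $v\in\Delta$ let $J_v$ be the closed interval from the least time of an arrow into $v$ up to $\rho_v$. It is nonempty by normality, and its length $|J_v|$ is at most $\pi_v$ by \eqref{one}. The intervals of the vertices of a run from $\tau$ to $\gamma$ cover $[\tau,\gamma]$. The \emph{excess} of $Z\subseteq\Delta$ is
\[ E(Z):=\sum_{v\in Z}\pi_v-\Big|\bigcup_{v\in Z}J_v\Big|. \]
It is nonnegative and superadditive on disjoint sets, hence monotone. If the intervals of each of two disjoint sets cover $[\tau,\gamma]$, then their union has excess at least $\gamma-\tau$.

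\begin{lm}\label{lm:runs}
Suppose that two runs in $\Delta$ have inputs of different kinds, have at most one vertex in common, and go from times $\le\tau$ to positions $\geq\gamma$. Then $E(\Delta)\geq\gamma-\tau$.
\end{lm}

\begin{proof}
For disjoint runs this was just observed, so let $v$ be the common vertex. If $\rho_v<\gamma$, then the two parts after $v$ both cover $[\rho_v,\gamma]$. It therefore suffices to find a set of vertices $\le v$ with excess at least $\rho_v-\tau$, and we may assume that $\rho_v>\tau$. Cut both runs off at $v$. If one of them has a vertex $w\neq v$ with $\rho_w\geq\rho_v$, then cut it off at $w$. This leaves two disjoint runs covering $[\tau,\rho_v]$, and we are done.

Otherwise both runs lie in the set $Z$ of vertices from which $v$ can be reached by a path in $\Delta$ whose vertices other than $v$ have position $<\rho_v$. Let $\alpha\le\tau$ be the least time of an arrow ending in $Z$. Then $J_w\subseteq[\alpha,\rho_v]$ for all $w\in Z$. The time $\alpha$ is attained by an input: if it is attained by an internal arrow $u\to w$, then $u\in Z$, and it is also attained by an arrow into $u$.

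Follow a path in $Z$ from this input towards $v$ until it first meets one of our runs, and use it to replace the beginning of that run. If the first meeting is at $v$, replace the run whose input is of the same kind. We now have two runs in $Z$, from $\alpha$ and from a time $\le\tau$, that meet only at their end $v$. If both consist of an input alone, then these inputs are of different kinds. We claim that
\begin{equation}\label{pebble}
2\rho_v\le\alpha+\tau+\sum_{w\in Z}\pi_w .
\end{equation}
This gives $E(Z)\geq\rho_v-\tau$, as desired.

If the last arrows of the two runs are of different kinds, then \eqref{pebble} follows from \eqref{two} and repeated use of \eqref{one}. Otherwise both are internal, with tails $w_1,w_2$, and \eqref{C} gives $2\rho_v\le d(w_1,w_2)+\pi_v$. Note that $d$ is symmetric on $\Delta$. Walk back along the two runs, always moving the later of the two current vertices, as in the pebbling argument of \cite{FHW}. Say $w_1>w_2$, and let $e=(u\to w_1)$ be the preceding arrow. If $e$ is internal, then $d(w_1,w_2)\le d(u,w_2)+\pi_{w_1}$ by \eqref{A}, and we continue. If $e$ is the input, then $d(w_1,w_2)\le\tau_e+\pi_{w_1}+\rho_{w_2}$ by \eqref{input}, and we bound $\rho_{w_2}$ by using \eqref{one} along the other run. Each $\pi_w$ is used at most once, so \eqref{pebble} holds.
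\end{proof}

\subsection*{The flow through a class}
For a trek flow $(x,y)$ and $\gamma\in\RR$ put
\[ F^x_\Delta(\gamma):=\sum_{v\in\Delta}\ \sum_{e\text{ into }v}x_e\big([\tau_e<\gamma]-[\rho_v<\gamma]\big). \]
Define $F^y_\Delta$ likewise, and let $F_\Delta:=F^x_\Delta+F^y_\Delta$. Since $\tau_e\le\tau^x_e$ and $\tau_e\le\tau^y_e$, telescoping along the flows gives
\begin{equation}\label{total}
\sum_\Delta\int F_\Delta\,d\gamma\ \geq\ t(X_j+Y_i)+\sum_s\delta_s(X_s+Y_s)-\epsilon b\ \geq\ t(X_j+Y_i)-\epsilon b .
\end{equation}
Given any decomposition of $x+y$, cut its paths into maximal runs. A run in $\Delta$ from $\tau$ to $\rho$ contributes its weight times $[\tau<\gamma]-[\rho<\gamma]$ to $F_\Delta(\gamma)$. The same holds for $x$ and $y$ separately. In particular, $F^x_\Delta,F^y_\Delta\le0$ outside
\[ U:=\bigcup_{v\in\Delta}J_v. \]
Call an input \emph{early} if its time is less than $\epsilon/2$.

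\begin{lm}\label{lm:class}
Suppose that all positions in $\Delta$ are at most $\epsilon/2$. Let $(x,y)$ be an admissible trek flow such that $x+y$ has total weight less than $1$ on the early left inputs of $\Delta$, and also on its early right inputs. Then
\[ \int F_\Delta\,d\gamma\le\sum_{v\in\Delta}\pi_v . \]
If equality holds, then $F_\Delta(\gamma)=[\gamma\in U]$ for almost all $\gamma$.
\end{lm}

\begin{proof}
Write $E=E(\Delta)$, so that the right-hand side is $|U|+E$. Let $\sigma<2$ be the total weight of the early inputs. Take $\gamma\in U$, avoiding finitely many values. Then $\gamma<\epsilon/2$, so $F_\Delta(\gamma)\le\sigma$. Call a run \emph{long} if it goes from a time $<\gamma-E$ to a position $>\gamma$. We claim that in some decomposition the long maximal runs have total weight at most $1$.

We may assume that a long run exists. If all long runs have inputs of the same kind, the claim follows from the hypothesis. If two vertices lie on all long runs, it follows from admissibility. Suppose that neither holds. Add to $\Delta$ a source with two children. Join the first child to the heads of the left inputs of time $<\gamma-E$, and the second to the heads of the right inputs of time $<\gamma-E$. Join all vertices of position $>\gamma$ to a new sink. At most one vertex separates the source from the sink, and it lies in $\Delta$. Menger's theorem, applied before and after that vertex if there is one, yields two long runs with inputs of different kinds and at most one common vertex. Lemma~\ref{lm:runs} then gives $E>E$. This contradiction proves the claim.

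A long run can exist only if $[\gamma-E,\gamma]\subseteq U$, and the set of such $\gamma$ has measure at most $\max(0,|U|-E)$. The other runs that contribute positively to $F_\Delta(\gamma)$ begin with an early input of time in $[\gamma-E,\gamma)$. Integration gives
\[ \int F_\Delta\,d\gamma\le\min\big(\sigma|U|,\ \max(0,|U|-E)+\sigma E\big). \]
If $E>|U|$, the first bound is less than $|U|+E$. If $0<E\le|U|$, the second is. If $E=0$, we have shown that $F_\Delta(\gamma)\le[\gamma\in U]$ almost everywhere. Both assertions follow.
\end{proof}

\subsection*{Optimal schedules}
By \eqref{sum}, a schedule and an $\epsilon$-solution always satisfy
\[ t(X_j+Y_i)\le\epsilon b+\sum_v\pi_v. \]
Call them \emph{complementary} if equality holds. In that case every inequality with a positive multiplier is an equality, $\pi_v>0$ implies $\mu_v=1$, and $\delta_s>0$ implies $X_s+Y_s=0$. The replacement in Lemma~\ref{lm:normal} preserves complementarity. The \emph{loads} of a schedule at $v$ are the total $x$-weight and the total $y$-weight on the arrows into $v$.

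\begin{lm}\label{lm:tight}
Let a schedule of value $t<1$, all of whose loads are less than $1$, be complementary to a normal $\epsilon$-solution. Then the following hold.
\begin{enumerate}
\item[(i)] All positions are at most $\epsilon/2$. The flow $x$ vanishes on right inputs and $y$ on left inputs. If $b_v>0$, then $\tau_{\sx v}=\tau_{\sy v}=\epsilon/2$.
\item[(ii)] For every $k$, the set $H=\{v\in V:\kappa_v\geq k\}$ satisfies
\[ x(V\setminus H\to H)+y(H\to V\setminus H)+t\,[i\in H]\le t. \]
In each class, $x+y$ has weight at most $t$ on the early left inputs, and also on the early right inputs.
\item[(iii)] For each class $\Delta$ and almost all $\gamma$, the numbers $F^x_\Delta(\gamma)$ and $F^y_\Delta(\gamma)$ are either both zero, or both positive with sum $1$.
\end{enumerate}
\end{lm}

\begin{proof}
Fix $v$. If an inequality \eqref{A} with arrow $e$, or an inequality \eqref{C} with arrows $e,e'$, has a positive multiplier at $v$, then respectively
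\begin{align}
\rho_v+\theta_v&\geq\tau^x_e+\pi_v,\label{T1}\\
2\rho_v+\theta_v&\geq\tau^x_e+\tau^y_{e'}+\pi_v.\label{T3}
\end{align}
For \eqref{T3} we used that $\theta(v,q)+\theta(p,v)-\theta(p,q)\le\theta_v$ by normality. Let $g$ be any right input at $v$. We proceed in three steps.

First, \eqref{T1} and \eqref{input} for $g$ give $\tau^x_e\le\tau_g$. In particular the arrow $e$ in \eqref{T1} is not a right input, as otherwise we could take $g=e$.

Second, $\rho_v\le\tau_g$. If $\pi_v=0$, this is \eqref{one}. Otherwise $\mu_v=1$. The multipliers of \eqref{B} and \eqref{C} at $v$ add up to a load, so some inequality \eqref{A} at $v$ has a positive multiplier. Subtracting \eqref{T1} from \eqref{two} for $e,g$ gives the assertion.

Third, \eqref{T3} also implies $\tau^x_e\le\tau_g$. If $e'$ is a right input, then \eqref{input} for $e'$ gives $\tau^x_e\le\rho_v\le\tau_g$. Otherwise compare \eqref{T3} with \eqref{two} for $e',g$.

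So $\tau^x_e\le\tau_g$ whenever $x_e>0$. Together with the second step, the mirror statements and the identity $\tau_{\sx v}+\tau_{\sy v}=\epsilon$, this proves (i).

By (i), no $x$-weight leaves $H$ and no $y$-weight enters $H$ from $V$. Subtracting the conservation laws for $x$ and $y$ on $H$ shows that the left-hand side in (ii) equals $t\,[j\in H]$. By (i) again, an early left input of the class $\{\kappa=k\}$ carries no $y$-weight, and it carries $x$-weight only if it comes from $V\setminus H$. With the mirror statement, this proves (ii).

By Lemma~\ref{lm:adm}, we may now apply Lemma~\ref{lm:class} to every class. By \eqref{total} and complementarity, equality holds in each. So $F^x_\Delta+F^y_\Delta$ is the indicator function of $U$ almost everywhere. Both summands are at most $0$ outside $U$, and at most $t<1$ on $U$ by (i) and (ii). This proves (iii).
\end{proof}

\begin{lm}\label{lm:loads}
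If $L<1$, then some schedule of value $L$ has all loads at most $L$.
\end{lm}

\begin{proof}
Let $\mathcal M$ be the set of schedules that minimise $b$ among all schedules of the same value. The minimum is a continuous, piecewise linear function of the value, so $\mathcal M$ is compact. It maps onto $[0,L]$ with convex fibres, so it is connected. It contains the zero schedule. Hence it suffices to prove the following: if a schedule in $\mathcal M$ of value $t$ has all loads less than $1$, then they are all at most $t$. For then the largest load, a continuous function on $\mathcal M$, takes no value in $(L,1)$.

Duality for the problem of minimising $b$ provides a complementary rational $1$-solution, which we may take normal. Apply Lemma~\ref{lm:tight} with $\epsilon=1$, and let $\Delta=\{\kappa=k\}$ and $H=\{\kappa\geq k\}$. The $x$-load at a vertex of $\Delta$ is at most
\[ x(V\setminus H\to H)+\sum_{v\in\Delta}b_v . \]
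Choose $\gamma\in(0,1/2)$ that is neither a time nor a position and has $F^y_\Delta(\gamma)\geq0$. Then the maximal runs of $y$ in $\Delta$ to positions $>\gamma$ weigh at least as much as those from times $>\gamma$. By (i), the latter weigh at least $\sum_{v\in\Delta}b_v$. The former do not end in $S$, since $\delta_s>0$ implies $\rho_s=0$. So their paths either end at $i$ or continue along an arrow out of $\Delta$, which by (i) leaves $H$. Therefore
\[ \sum_{v\in\Delta}b_v\le y(H\to V\setminus H)+t\,[i\in H], \]
and by (ii) the $x$-load is at most $t$. The mirror argument bounds the $y$-loads.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
By Proposition~\ref{prop:lp} we have $\ell=\min(1,L)$. The program defining $L$ has $O(n^5)$ constraints with bounded integer coefficients, so it can be solved in polynomial time. By Lemma~\ref{lm:adm} there is an admissible trek flow of value $L$. It remains to exclude a larger value when $L<1$.

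Take the schedule of Lemma~\ref{lm:loads} and an optimal normal $0$-solution. They are complementary, so Lemma~\ref{lm:tight} applies. Suppose that some admissible trek flow has value greater than $L$, and move the flow of the schedule slightly towards it. The result is admissible, has value $t>L$, and still satisfies the hypotheses of Lemma~\ref{lm:class} in every class. That lemma and \eqref{total} give $t\le t(X_j+Y_i)\le\sum_v\pi_v=L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
Suppose that $\ell<1$, so that $t:=L=\ell$ lies in $(0,1)$. Take the same schedule and solution as in the previous proof, with the solution scaled to be integral. For $\alpha,\beta\in\mathbb Z+\frac12$ let $\Delta=\{\kappa=\alpha+\beta\}$ and $\gamma=(\alpha-\beta)/2$, and put
\begin{align*}
g^x(\alpha,\beta)&:=F^x_\Delta(\gamma)=\sum_{u\to v\in\Delta}x_{uv}\big([X_u+c_{uv}<\alpha]-[X_v<\alpha]\big),\\
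g^y(\alpha,\beta)&:=F^y_\Delta(\gamma)=\sum_{u\to v\in\Delta}y_{uv}\big([Y_u+c_{uv}<-\beta]-[Y_v<-\beta]\big).
\end{align*}
The functions $F^x_\Delta,F^y_\Delta$ are constant near $\gamma$. So by Lemma~\ref{lm:tight}(iii) these two numbers are both zero, or both positive with sum $1$. In the second case draw an edge between $\alpha$ and $\beta$, and give its end at $\alpha$ the weight $g^x(\alpha,\beta)$ and its end at $\beta$ the weight $g^y(\alpha,\beta)$. Loops and multiple edges are allowed.

The total weight at $\alpha$ is $\sum_\beta(g^x(\alpha,\beta)+g^y(\beta,\alpha))$. Each of the two terms runs once through all classes, so the sum telescopes to
\begin{multline*}
\sum_vb_v\big([c_{\sx v}<\alpha]+[c_{\sy v}<-\alpha]\big)-\sum_s\delta_s\big([X_s<\alpha]+[Y_s<-\alpha]\big)\\
-t\,[X_j<\alpha]-t\,[Y_i<-\alpha].
\end{multline*}
Now $c_{\sy v}=-c_{\sx v}$, we have $Y_s=-X_s$ whenever $\delta_s>0$, and $b=t+\sum_s\delta_s$. So the total weight at $\alpha$ is $t$ if $-Y_i<\alpha<X_j$, and $0$ otherwise. We have thus obtained a finite nonempty graph in which each vertex has weight $t$ and each edge has weight $1$. A connected component with $N$ vertices has $tN$ edges. This integer is less than $N$ and at least $N-1$, so $t=1-1/N$. Since $t>0$, we have $N\geq2$.

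Conversely, the value $1$ is attained by a single arrow. For $N\geq2$ take vertices $i=r_0,r_1,\ldots,r_N=j$ and $u_k,s_k$ for $1\le k<N$, with $S=\{s_1,\ldots,s_{N-1}\}$ and arrows
\[ r_{k-1}\to u_k\leftarrow r_{k+1},\qquad u_k\to s_k\leftarrow r_k. \]
Any two vertices are joined by at most one path, so a trek flow is admissible if and only if $x+y\le1$ on each arrow of this graph. For $1\le k\le N$, conservation on the set of vertices of index less than $k$ gives
\[ t\le x_{r_{k-1}u_k}+y_{r_ku_{k-1}}\le x_{u_ks_k}+y_{u_{k-1}s_{k-1}}, \]
where missing arrows have weight $0$. Summing gives $Nt\le N-1$.

Equality is attained as follows. Put $x$-weight $1-k/N$ on $r_{k-1}\to u_k\to s_k$ and $y$-weight $k/N$ on $r_{k+1}\to u_k\to s_k$. Put weight $|1-2k/N|$ on $r_k\to s_k$, in $y$ if $2k\le N$ and in $x$ otherwise. Finally, put weight $1-1/N$ on the path $(j)$ in $x$ and on the path $(i)$ in $y$. By Theorem~\ref{thm:flow}, $\ell=1-1/N$.
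\end{proof}

\subsection*{Bottlenecks}
We return to the full graph $G$. An inner vertex of a simple undirected path is a \emph{collider} if both of its arrows on the path point to it. The path \emph{d-connects} its ends given $S$ if each of its vertices in $S$ is a collider, and each collider lies in $S$ or has an element of $S$ below it.

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $i,j,u,s$ be a bottleneck. Put $C=C(i,j)$ and $S:=(V\setminus C)-i-j+s$. A suitable common child $k$ gives a d-connecting path $i\to k\leftarrow j$. Let $Q$ consist of $i$ and its children outside $C$. In $G_S$ no arrow enters $Q$, and the arrows leaving $Q$ go from $i$ to $C$. So by conservation, a trek flow of value $t$ has $x$-weight at least $t$ on the arrows from $i$ to $C$. Likewise, it has $y$-weight at least $t$ on the arrows from $j$ to $C$. In any decomposition of $x+y$, the paths using these arrows stay in $C$ and end at $s$, so they contain both $u$ and $s$. Admissibility forces $2t\le1$. By Theorems~\ref{thm:flow} and~\ref{thm:values}, $\ell(G)=1/2$.

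Now assume that $G$ has no bottleneck, and take any triple $i,j,S$. We claim that some d-connecting path has all its colliders in $S$. Such a path splits into maximal directed paths of $G_S$, any two of which share at most one vertex. Put those pointing towards $j$ in $x$ and the others in $y$, each with weight $1$. Add the path $(i)$ to $y$ if the first arrow points away from $i$, and add $(j)$ to $x$ if the last arrow points away from $j$. This is an admissible trek flow of value $1$, so the claim implies $\ell(i,j|S)=1$.

To prove the claim, choose a d-connecting path that minimises first the number of colliders, then the number of colliders outside $S$, and then the length. Suppose that it contains $i'\to k\leftarrow j'$ with $k\notin S$, where $i'$ is on the side of $i$. If $i'$ and $j'$ were adjacent, we could skip $k$. The path would still be d-connecting, and at most one new collider would replace $k$, contradicting minimality. So they are not adjacent.

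The set $C=C(i',j')$ meets $S$; let $s$ be the least element of $C\cap S$. As there is no bottleneck, Menger's theorem gives paths from $i'$ and from $j'$ to $s$ that meet only in $s$ and whose other vertices lie in $C$. Their union $\Gamma$ is an undirected path whose only collider, and only vertex in $S$, is $s$.

Let $w$ be the first vertex of $\Gamma$ on the old path from $i$ to $i'$, and let $w'$ be the last vertex of $\Gamma$ on the old path from $j'$ to $j$. Replace the old portion between $w$ and $w'$ by the portion of $\Gamma$ between them. The new path is simple. It is d-connecting, because $s$ is a collider if it occurs, and all other vertices of $\Gamma$ lie outside $S$ and have $s$ below them.

If the new portion contains $s$, then $s$ is the only collider on it, its ends included. The number of colliders has not increased, and the number outside $S$ has decreased. This contradicts minimality.

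Otherwise the new portion is directed, say from $w$ to $w'$. Then $w'$ is the only possible collider on it, and $w'\in C$ is below $j'$. If $w'$ is a collider of the new path, then the old path had a collider after $j'$ and no later than $w'$, since otherwise its arrows would lead from $w'$ to $j'$. As the collider $k$ has also disappeared, the number of colliders has decreased in either case. This final contradiction proves the claim.
\end{proof}

\section{An implication for the PC algorithm}\label{sec:pc}

For a fixed graph and sample size $\nu$, uniform consistency of the PC algorithm is established under $\lambda$-strong faithfulness, with $\lambda$ on the scale $\nu^{-1/2}$; see \cite{ZS} and the discussion in \cite{URBY,LUSB}. By Theorem~\ref{thm:graph}, the prior probability that this assumption fails is of order $\nu^{-1/4}$ if $G$ has a bottleneck and of order $\nu^{-1/2}$ otherwise, up to powers of $\log\nu$. No other exponent occurs, however large $G$ is. This is a statement about the assumption: the algorithm tests only some of the triples, and it may succeed when the assumption fails.

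\begin{ex}
If any two parents of a vertex are adjacent, then there is no bottleneck and $\ell(G)=1$. This includes complete DAGs and trees without colliders. If the underlying undirected graph is an arbitrary tree, then $\ell(G)=1/2$ exactly when some vertex has two parents and a child. A complete tripartite graph of \cite{LUSB} has $\ell(G)=1/2$ exactly when its middle layer is a single vertex.
\end{ex}

\begin{ex}\label{ex:newton}
Capacities on arrows alone would not suffice in Theorem~\ref{thm:flow}. For the graph $1\to3\leftarrow2$, $3\to4\to6$, $3\to5\to6$ and the triple $(1,2|6)$ we have
\[ f=\pm a_{13}a_{23}(a_{34}a_{46}+a_{35}a_{56})^2. \]
There is a trek flow of value $1$ with $x+y\le1$ on every arrow, and the Newton polyhedron of $f$ also predicts the threshold $1$. But all of the flow passes through both $3$ and $6$, and the threshold is $1/2$.
\end{ex}

\begin{ex}\label{ex:m}
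Theorem~\ref{thm:flow} shows that $\ell$ does not depend on $\Omega$. The exponent $m$ does. For the graph $1\to3\leftarrow2$, $2\to4\leftarrow3$ and the triple $(1,3|4)$,
\[ f=\pm a_{13}(1+a_{24}^2+a_{23}a_{24}a_{34}). \]
The second factor is positive on $[-1,1]^D$, so there $m=1$. In $[-2,2]^D$ the two factors define smooth hypersurfaces that cross transversally, so there $m=2$. A general formula for $m$ must therefore involve $\Omega$ as well as the graph and the triple, and we leave it open.
\end{ex}

\end{document}
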